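\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{A short proof of Moser-Jauslin's theorem\\
on real circle actions on affine four-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moser-Jauslin constructed real circle forms $\mu_h$, $h\in\R[T]$, of the
linear $\C^*$-action with weights $(2,-2,2m+1,-2m-1)$, and determined when
two of them are equivalent. We give a short, self-contained proof of her
theorem. The real structure makes the fibrewise linear functions of weight
one into a vector space with a one-sided shift. The initial vector $w$ of
the shift is unique up to a scalar, and both directions of the theorem are
read off from the identity $b^mx=w+ahw^*$. The same method classifies all
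fibrewise linear circle forms of this action.
\end{abstract}

\section{Introduction}

Fix $m\ge1$ and $n=2m+1$. Let $\C^*$ act on $Y=\C^4$ so that the
coordinates $a,b,x,y$ have weights $2,-2,n,-n$. A \emph{circle form} on $Y$
is an anti-regular involution $\mu$ such that $\mu(tp)=\bar t^{-1}\mu(p)$
for $t\in\C^*$ and $p\in Y$. Two circle forms are \emph{equivalent} if they
are conjugate by a $\C^*$-equivariant polynomial automorphism of $Y$.

Put $T=ab$. For $h\in\R[T]$ write
\[
 \tau=Th^2,\qquad S_k=1+\tau+\dots+\tau^{k-1},
\]
and define $\mu_h=\varphi_h\circ\mu_0$, where
\begin{align*}
 \mu_0(a,b,x,y)&=(\bar b,\bar a,\bar y,\bar x),\\
 \varphi_h(a,b,x,y)&=\bigl(a,\ b,\ (1-\tau)x+a^nh^ny,\ -b^nh^nx+S_ny\bigr).
\end{align*}

\begin{theorem}[{Moser-Jauslin \cite[Theorem 3.1]{MJ}}]\label{main}
Let $h,g\in\R[T]$.
\begin{itemize}
\item[(i)] $\mu_h$ is a circle form on $Y$.
\item[(ii)] $\mu_h$ and $\mu_g$ are equivalent if and only if
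$h(T)\equiv r\,g(r^2T)\pmod{T^m}$ for some $r\in\R^*$.
\end{itemize}
\end{theorem}

In particular, for $m\ge2$ the forms $\mu_{1+cT}$, $c\in\R$, are pairwise
inequivalent.

\paragraph{Previous work.}
These forms come from Schwarz's non-linearizable $O_2(\C)$-actions \cite{S}.
Freudenburg and Moser-Jauslin \cite{FMJ} found the non-linearizable example
with $m=1$, and Winkelmann \cite{W} extended it to other fields. Dubouloz
and Liendo \cite{DL} described the forms $\mu_h$, and reformulated
Theorem~\ref{main}, within their real version of Altmann--Hausen theory.

The simplest earlier proof known to me is the original one \cite{MJ}. It
translates the problem into one about Galois cocycles and has four steps.
\begin{enumerate}
\item Normalize an equivalence by two auxiliary groups of automorphisms,
and replace it by a vector bundle automorphism.
\item Trivialize the cocycles over $\{ab\ne0\}$ by matrices $K_h$ with
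Laurent polynomial entries.
\item Find the Galois-invariant Laurent matrices of constant determinant,
by solving $P\bar P-T^nQ\bar Q=\mathrm{const}$.
\item Decide when the poles of
$K_g\operatorname{diag}(\alpha,\bar\alpha)K_h^{-1}$ cancel.
\end{enumerate}

\paragraph{What is new.}
Section~\ref{proof} proves Theorem~\ref{main} in full, quoting no result.
It rests on two observations.
\begin{itemize}
\item The coordinate ring is generated by $a$, $w$, $(w+ahw^*)/b^m$ and
their conjugates, for a polynomial $w$ of weight one. Changing $h$ by a
multiple of $T^m$ changes the fraction by a polynomial in $a,b,w^*$. This
gives the ``if'' direction.
\item On fibrewise linear functions of weight one, $f\mapsto af^*$ is a
one-sided shift starting at $w$. So an equivalence must preserve $w$ up to
a scalar, to first order in $x,y$. A single divisibility by $b^m$ then
gives the ``only if'' direction.
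\end{itemize}
There are no cocycles or matrix groups, the equivalence need not be
normalized, and there is no norm equation to solve.

Two ingredients are inherited. Passing to first order along $\{x=y=0\}$ is
the normal bundle idea of Masuda and Petrie \cite{MP} (see also
\cite[\S3]{W}), which is used in \cite{MJ} too. Also, $w/b^m$ and $w^*/a^m$
are the coordinates given by the matrix $K_h$ of \cite{MJ}. The gain comes
from moving these coordinates to weight $\pm1$, where they are polynomials
and the shift appears.

Section~\ref{extra}, which is not needed for Theorem~\ref{main}, uses the
same method to classify all fibrewise linear circle forms on $Y$. I have
not found that classification in the literature.

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $R=\C[a,b,x,y]$, graded by weight. For $f\in R$ put
$f^*=\overline{f\circ\mu_h}$. This defines an antilinear ring endomorphism
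of $R$, with
\begin{equation}\label{star}
 a^*=b,\qquad b^*=a,\qquad
 x^*=(1-\tau)y+b^nh^nx,\qquad y^*=S_nx-a^nh^ny .
\end{equation}
It fixes $T$, $h$, $\tau$ and $S_k$. We use $(1-\tau)S_k=1-\tau^k$
throughout.

\subsection{Part (i)}

By \eqref{star}, $*$ reverses weights, which means that
$\mu_h(tp)=\bar t^{-1}\mu_h(p)$. It is an involution because
\begin{align*}
 x^{**}&=(1-\tau)y^*+a^nh^nx^*=(1-\tau^n)x+\tau^nx=x,\\
 y^{**}&=S_nx^*-b^nh^ny^*=(1-\tau^n)y+\tau^ny=y .
\end{align*}
This proves (i).

\subsection{The polynomial $w$}

Put $w=b^mS_{m+1}x-a^{m+1}hy$. It has weight one. Substituting \eqref{star}
and using $S_n-\tau^mS_{m+1}=S_m$, we get
\begin{equation}\label{wstar}
 w^*=a^mS_{m+1}x^*-b^{m+1}hy^*=a^my-b^{m+1}hS_mx .
\end{equation}
Since $S_{m+1}-\tau S_m=1$ and $(1-\tau)S_m+\tau^m=1$, it follows that
\begin{align}
 b^mx&=w+ah\,w^*,\label{key}\\
 y&=S_m\,x^*+b^mh^{2m}\,w^*.\label{y}
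\end{align}
By \eqref{key} and \eqref{wstar}, the four elements $a,b,w,w^*$ generate
the field $F=\C(a,b,x,y)$. Hence they are algebraically independent.

For the second polynomial $g$, write $\dagger$ and $v$ in place of $*$ and
$w$. Passing from an automorphism of $Y$ to its comorphism, we see that
$\mu_h$ and $\mu_g$ are equivalent exactly when there is a
weight-preserving $\C$-algebra automorphism $\theta$ of $R$ with
\begin{equation}\label{eq}
 \theta(f^\dagger)=\theta(f)^*\qquad\text{for all }f .
\end{equation}

\subsection{The congruence is sufficient}\label{if}

Suppose that $r\,g(r^2T)=h+T^mq$ with $r\in\R^*$ and $q\in\R[T]$. Define a
$\C$-automorphism of $F$ by
\[
 \theta:\ (a,b,v,v^\dagger)\longmapsto(ra,rb,w,w^*).
\]
It satisfies \eqref{eq} and commutes with $\C^*$, because it does so on
these generators. By \eqref{key}, for $g$ and for $h$,
\[
 \theta(x)=\frac{w+a(h+T^mq)w^*}{r^mb^m}
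          =r^{-m}\bigl(x+a^{m+1}q\,w^*\bigr)\in R .
\]
Hence $\theta(x^\dagger)=\theta(x)^*\in R$, and then $\theta(y)\in R$ by
\eqref{y} for $g$. So $\theta(R)\subset R$. The same argument, with
$(g,h,r^{-1})$ in place of $(h,g,r)$, gives $\theta^{-1}(R)\subset R$.
Thus $\mu_h$ and $\mu_g$ are equivalent.

\subsection{The congruence is necessary}\label{onlyif}

Let $L=\C[a,b]\,x\oplus\C[a,b]\,y$. Its part of weight one is
\[
 E=\C[T]\,b^mx\ \oplus\ \C[T]\,a^{m+1}y .
\]
Define antilinear operators on $E$ by $jf=af^*$ and $j'f=af^\dagger$. The
following lemma applies equally to $g,v,j'$.

\begin{lemma}
The vectors $w,jw,j^2w,\dots$ form a $\C$-basis of $E$. For $P,Q\in\C[T]$,
the polynomial $Pw+Q\,jw$ is divisible by $b^m$ if and only if
$Q\equiv hP\pmod{T^m}$.
\end{lemma}

\begin{proof}
By \eqref{wstar} and \eqref{key},
\[
 jw=a^{m+1}y-ThS_m\,b^mx,\qquad w=b^mx-h\,jw .
\]
These are two elementary changes of basis, so $w,jw$ is a $\C[T]$-basis of
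$E$. As $j^2f=a(af^*)^*=Tf$, the first claim follows. In $Pw+Q\,jw$, the
coefficient of $x$ is always divisible by $b^m$, and the coefficient of $y$
is $a^{m+1}(Q-hP)$. This gives the second claim.
\end{proof}

Let $\theta$ be a weight-preserving automorphism of $R$ satisfying
\eqref{eq}.

\smallskip\noindent\emph{Take the linear part.}
The ideal $I=(x,y)$ is generated by the homogeneous elements of odd weight,
so $\theta(I)=I$. The induced automorphism of $R/I=\C[a,b]$ sends $a$ to an
irreducible element of the weight-two space $a\C[T]$, that is, to
$\lambda a$ with $\lambda\in\C^*$. By \eqref{eq} it sends $b$ to
$\bar\lambda b$. So the weight-preserving bijection $\theta_1$ induced on
$I/I^2\cong L$ satisfies
\[
 \theta_1(af)=\lambda a\,\theta_1(f),\qquad
 \theta_1(bf)=\bar\lambda b\,\theta_1(f),\qquad
 \theta_1(f^\dagger)=\theta_1(f)^* .
\]
In particular $\theta_1(j'f)=\lambda\,j\theta_1(f)$ for $f\in E$.

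\smallskip\noindent\emph{Use the shift.}
Define the degree of a nonzero element $\sum c_k\,j^kw$ of $E$ as the
largest $k$ with $c_k\neq0$. Then $j$ raises degrees by exactly one. If
$\theta_1(v)$ has degree $d$, the images of the basis $v,j'v,j'^2v,\dots$
therefore have degrees $d,d+1,d+2,\dots$. Some linear combination of them
equals $w$, so $d=0$. Thus, for some $\alpha\in\C^*$,
\[
 \theta_1(v)=\alpha w,\qquad \theta_1(j'v)=\lambda\bar\alpha\,jw .
\]

\smallskip\noindent\emph{Read off $h$.}
The element $v+g\,j'v=b^mx$ is divisible by $b^m$. Hence so is its image
$\alpha w+\lambda\bar\alpha\,g(|\lambda|^2T)\,jw$. With
$r=\lambda\bar\alpha/\alpha$, the Lemma gives
\begin{equation}\label{cong}
 h(T)\equiv r\,g(|r|^2T)\pmod{T^m}.
\end{equation}
If $g\not\equiv0\pmod{T^m}$, comparing one nonzero coefficient shows that
$r$ is real. Otherwise $h\equiv g\equiv0$, and we may replace $r$ by $1$.
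This completes the proof of Theorem~\ref{main}.\qed

\section{A by-product: all fibrewise linear circle forms}\label{extra}

Call a circle form \emph{fibrewise linear} if its involution of $R$
exchanges $a$ and $b$ and preserves $L$. These are the vector bundle real
forms of \cite[\S4]{MJ} over the real structure
$(a,b)\mapsto(\bar b,\bar a)$ of the base. In \cite[\S7.2]{MJ},
Moser-Jauslin asks about circle forms beyond those she constructs. Among
the fibrewise linear ones, the answer is to let $h$ be complex.

For $h\in\C[T]$, let $\bar h$ be the polynomial with conjugate
coefficients. Put $\tau=Th\bar h$ and $\eta=h^{m+1}\bar h^m$, define $S_k$
as before, and define $\mu_h$ by
\[
 a^*=b,\qquad b^*=a,\qquad
 x^*=(1-\tau)y+b^n\bar\eta\,x,\qquad y^*=S_nx-a^n\eta\,y .
\]
For real $h$ this is \eqref{star}.

\begin{theorem}\label{all}
Each $\mu_h$, $h\in\C[T]$, is a circle form. Two of them, $\mu_h$ and
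$\mu_g$, are equivalent if and only if \eqref{cong} holds for some
$r\in\C^*$. Every fibrewise linear circle form on $Y$ is equivalent to some
$\mu_h$.
\end{theorem}

For example, if $m\geq2$, then $\mu_{1+iT}$ is equivalent to none of the
forms in Theorem~\ref{main}.

\begin{proof}
Since $T^n\eta\bar\eta=\tau^n$, the proof of (i) applies. With
$w=b^mS_{m+1}x-a^{m+1}hy$, the computations \eqref{wstar}--\eqref{y} give
\[
 w^*=a^my-b^{m+1}\bar hS_mx,\qquad b^mx=w+ahw^*,\qquad
 y=S_mx^*+b^m(h\bar h)^mw^* .
\]
Section~\ref{if} now applies with $\theta(b)=\bar rb$, giving
$\theta(x)=\bar r^{-m}(x+a^{m+1}qw^*)$ when $r\,g(|r|^2T)=h+T^mq$.
Section~\ref{onlyif} applies up to \eqref{cong}, with $\bar h$ in place of
$h$ in the formula for $jw$. This proves the first two assertions.

Now let $*$ be the involution of any fibrewise linear circle form. The
operator $jf=af^*$ makes $E$ a finitely generated left module over the skew
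polynomial ring $D=\C[j]$, in which $jc=\bar cj$ for $c\in\C$. We write
$j^2=T$. The ring $D$ is a domain with left and right division algorithms,
so all its one-sided ideals are principal. Over such a ring, finitely
generated torsion-free modules are free \cite[Chapter~3]{J}.

The module $E$ is torsion-free over $\C[T]$, and hence over $D$, because
for $P,Q\in\C[T]$ not both zero the product
$(\bar P-Qj)(P+Qj)=P\bar P-TQ\bar Q$ is a nonzero element of $\C[T]$. Both
$E$ and $D$ have rank two over $\C[T]$. So $E$ is free over $D$ on one
element $w$; that is, $w,jw$ is a $\C[T]$-basis of $E$. In particular
$a,b,w,w^*$ generate $F$.

Write $b^mx=Pw+Q\,jw$. Since $a$ divides $T$ and $jw$ but not $b^mx$, we
have $P(0)\ne0$. Choose $h\in\C[T]$ with $Q\equiv hP\pmod{T^m}$. The part
of $L$ of weight $n$ is $L_n=\C[T]x\oplus\C[T]a^ny$, so
\begin{equation}\label{Ln}
 b^mL_n=\C[T]\,b^mx+T^mE=\C[T]\,(w+h\,jw)+T^mE .
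\end{equation}
Let $\dagger,v,j'$ be the data attached to $\mu_h$. Then \eqref{Ln} also
holds with $v,j'$ in place of $w,j$. The automorphism
$\theta:(a,b,v,v^\dagger)\mapsto(a,b,w,w^*)$ of $F$ satisfies \eqref{eq}
and maps $E$ onto $E$. By \eqref{Ln} it maps $L_n$ onto $L_n$, and hence
$L_{-n}=L_n^\dagger$ onto $L_n^*=L_{-n}$. As $R$ is generated by $a$, $b$,
$L_n$ and $L_{-n}$, the map $\theta$ restricts to a weight-preserving
automorphism of $R$. It is the required equivalence.
\end{proof}

\end{document}
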